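# A Single Soundness Argument for the Expected Amortised Cost Analysis of Probabilistic Data Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the two soundness theorems of Leutgeb, Moser and Zuleger for *expected amortised cost analysis*. The theorems concern two ticking rules and two operational semantics, and were originally proved by two separate inductions. We show that deferred ticking is a *derived* rule, and that both semantics can be treated through finite trees of reduction steps. One induction with five cases then yields both theorems, including non-determinism, divergence and the cost-free judgements. We also state a side condition of the `let` rule that the original proof needs but the printed rule omits, and show that the theorems fail at every index it excludes.

**Keywords:** amortised cost analysis · probabilistic programs · type soundness · operational semantics

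## 1 Introduction

The *potential method* [10] bounds the cost of a sequence of operations by storing credit in the data structure. Hofmann et al. [7] turned it into a type system with logarithmic potentials. Leutgeb, Moser and Zuleger [8] added coin tosses and non-determinism, and so obtained automated analyses of randomised splay trees, splay heaps and meldable heaps. Their bounds rest on two soundness theorems, each saying that the initial potential covers the expected cost plus the expected potential of the result. The first pairs a rule that pays for a tick immediately with a small-step semantics. The second pairs a rule that defers the payment with a big-step semantics.

In this paper, we derive both theorems from one statement about finite trees. The simplification has three sources.

(i) *A deferred tick is an ordinary tick behind a `let`.* After this program transformation the deferred rule is derivable, so it needs no soundness argument of its own.

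(ii) *The branches of an evaluation need not stop at the same time.* We use finite trees of reduction steps, called *runs*. A run of a `let` splits directly into runs of its two parts, and each branch of a run is a run of the non-deterministic version of the program.

(iii) *The arithmetic is independent of the probability theory.* Read as statements about potential functions, the typing rules take five forms. The induction sees only these forms, and no logarithm occurs in it.

Table 1 compares the two proofs. We assume no lemma of [7] or [8], nor the equivalence of the two semantics stated in [8].

| | proof in [8] | this paper |
|---|---|---|
| soundness inductions | one per semantics | one |
| deferred ticking | second induction, redoing `let`, `coin` and ticks | derived rule, and a lemma without types |
| `let` | evaluation sliced by return time, using differences of distributions | one cut through a finite tree |
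| reasoning about expectations | rule by rule | five cases |

*Table 1: The two soundness proofs.*

One correction is unavoidable. The rule (let:tree), as printed in the arXiv version of [8], admits certain negative constants for which both theorems are false. We exclude them by a condition $(\ast)$, which is weaker than what the proof in [8] tacitly assumes. Proposition 1 shows that no excluded index can be readmitted.

**Related Work.** We know of no proof of the two theorems other than that of [8]. The logarithmic inequality behind the `let` rule (Lemma 5), and the way it is applied, are due to Hofmann et al. [7]. The rule for coin tosses comes from Wang et al. [12], who use traces and step-indexed distributions for a language without non-determinism, with ticks as separate statements. Covering divergence by partial evaluations goes back to Hoffmann and Hofmann [6].

Closest to point (iii) is the generic type system of Walch et al. [11]. It treats annotations as functions and gives the `let` rule an implication as side condition, and we adopt both ideas. Its language is deterministic and its semantics describes terminating evaluations, so the questions behind (i) and (ii) do not arise there.

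Viewing computations as trees and sequencing as grafting is standard for algebraic effects [9]. The inequality in our rule (Step) is the usual ranking condition for probabilistic reduction [1,3]. Expected amortised costs have also been treated by a weakest-precondition calculus [2], a separation logic [4] and a refinement-typed monad [5]. The soundness results of those works concern their own calculi.

**Structure.** Section 2 illustrates the ideas. Sections 3 and 4 fix the language and its semantics and introduce runs. Section 5 presents the type system and the theorems, and Section 6 concludes. The Appendix contains the remaining typing rules and all proofs.

## 2 Overview of Our Approach and Results

We write $\checkmark^K e$ for the expression $e$ with a tick of cost $K$. Consider

$$\mathsf{flip}\ x=\mathsf{if}\ \mathsf{coin}\ \tfrac12\ \mathsf{then}\ x\ \mathsf{else}\ \checkmark^1(\mathsf{flip}\ x),$$

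and evaluate $\mathsf{let}\ y=\mathsf{flip}\ \mathsf{leaf}\ \mathsf{in}\ e$ for $n$ steps. On a branch where $\mathsf{flip}$ returns after $i$ steps, $n-i-1$ steps remain for $e$. The proof in [8] therefore recovers, for every $i$, the probability mass that returns at time exactly $i$, and afterwards reassembles the pieces.

We keep the tree of steps and cut each branch where $\mathsf{flip}$ returns. Above the cut lies a run of $\mathsf{flip}\ \mathsf{leaf}$, and below it lie runs of $e$. The depths of the cuts play no role.

Next consider $\mathsf{loop}\ x=\checkmark^1(\mathsf{loop}\ x)$. Its small-step cost is infinite. Its big-step cost is zero, because that semantics charges a tick only when the ticked expression returns. The language can express this behaviour itself:

$$\mathsf{loop}\ x=\mathsf{let}\ z=\mathsf{loop}\ x\ \mathsf{in}\ \checkmark^1 z$$

has small-step cost zero. Applied to all ticks, this transformation turns big-step derivations into runs, and deferred typings into immediate ones.

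## 3 Probabilistic Functional Language

**Preliminaries.** For a discrete subdistribution $\mu$ we write $|\mu|$ for its mass and $\mathbb E_\mu\psi=\sum_v\mu(v)\psi(v)$ for the expectation of a function $\psi\ge0$. Order and limits of subdistributions are pointwise. The notation $\{s_i^{p_i}\}_i$ lists outcomes $s_i$ with probabilities $p_i$.

**Syntax.** We use the language of [8]. *Values* are base constants, pairs, and binary trees (of type $\mathsf T$) built from $\mathsf{leaf}$ and $\mathsf{node}$. *Atoms* are variables, constants, comparisons $x_1\circ x_2$, and the constructor applications $\mathsf{leaf}$, $\mathsf{node}\ x_1\,x_2\,x_3$ and $(x_1,x_2)$. The other expressions are

$$f\,\vec x,\qquad \checkmark^K e,\qquad \mathsf{let}\ x=e_1\ \mathsf{in}\ e_2,\qquad \mathsf{if}\ \gamma\ \mathsf{then}\ e_1\ \mathsf{else}\ e_2,\qquad \mathsf{match}\ x\ \mathsf{with}\ \dots$$

Here $K\ge0$, matching is on trees or pairs, and the guard $\gamma$ is a variable, $\mathsf{nondet}$, or $\mathsf{coin}\ p$. A program $\mathsf P$ consists of definitions $f\,\vec y=e_f$, which may be recursive.

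An *environment* $\sigma$ maps variables to values, and closed instances $e\sigma$ are called *terms*. The value of an atom $e$ under $\sigma$ is written $[\![e]\!]\sigma$. Expressions and environments are simply typed throughout; the steps of Figure 1 evidently preserve simple types.

> - A match, or a conditional on a Boolean, steps to the selected branch, with the pattern variables substituted.
> - A comparison steps to its truth value.
> - $\mathsf{if}\ \mathsf{nondet}\ \mathsf{then}\ s_1\ \mathsf{else}\ s_2\to s_i$ for $i=1,2$.
> - $\mathsf{if}\ \mathsf{coin}\ p\ \mathsf{then}\ s_1\ \mathsf{else}\ s_2\to\{s_1^{p},s_2^{1-p}\}$.
> - $f\,\vec v\to e_f[\vec y\mapsto\vec v]$.
> - $\checkmark^K s\xrightarrow{K}s$.
> - $\mathsf{let}\ x=w\ \mathsf{in}\ e\to e[x\mapsto w]$ if $w$ is a value.
> - If $s\xrightarrow{c}\{s_i^{p_i}\}_i$, then $\mathsf{let}\ x=s\ \mathsf{in}\ e\xrightarrow{c}\{(\mathsf{let}\ x=s_i\ \mathsf{in}\ e)^{p_i}\}_i$.

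*Figure 1: Reduction steps. Omitted costs are $0$ and omitted probabilities are $1$. Values take no step.*

## 4 Operational Semantics

**Small-Step Semantics.** Evaluation proceeds in rounds on multisets of weighted terms. In one round, each entry $s^p$ that can move chooses a step $s\xrightarrow{c}\{s_i^{p_i}\}_i$ and is replaced by the entries $s_i^{pp_i}$, at cost $pc$. The other entries stay. Equal entries are kept apart and may choose differently.

We write $s\overset{c}{\Rightarrow}_\infty\mu$ if some finite or infinite sequence of rounds from $\{s^1\}$ has total cost $c$, and the subdistributions it induces on values converge to $\mu$.

**Big-Step Semantics.** Approximate judgements $\sigma\vdash e\Downarrow(c,\mu)$ are generated as follows.

- *Cut-off.* Every expression yields $(0,0)$.
- An atom $e$ yields $(0,\{([\![e]\!]\sigma)^1\})$.
- A call, a match, or a conditional without a coin yields what the body or a selected branch yields in the corresponding environment.
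- If the branches of $\mathsf{coin}\ p$ yield $(c_i,\mu_i)$, the conditional yields $p\,(c_1,\mu_1)+(1-p)(c_2,\mu_2)$.
- If $\sigma\vdash e_1\Downarrow(c,\nu)$, and $\sigma[x\mapsto w]\vdash e_2\Downarrow(c_w,\mu_w)$ whenever $\nu(w)>0$, then $\mathsf{let}\ x=e_1\ \mathsf{in}\ e_2$ yields $\big(c+\sum_w\nu(w)c_w,\ \sum_w\nu(w)\mu_w\big)$.
- If $e$ yields $(c,\mu)$, then $\checkmark^Ke$ yields $(c+K|\mu|,\mu)$.

We write $\sigma\vdash e\Downarrow_\infty(c,\mu)$ if $(c,\mu)$ is the limit of a sequence of derivable pairs. In [8] the judgements also carry a depth index. Forgetting it can only add evaluations.

**Runs.** The type system has three *modes*, and we give each its own steps. Mode $\mathsf{cost}$ uses Figure 1. In the cost-free mode $\mathsf{cf}$, every tick has amount $0$. In mode $\mathsf{nd}$, moreover, every coin is read as $\mathsf{nondet}$. The cost-free counterpart $\bar m$ of a mode $m$ is $\mathsf{nd}$ if $m=\mathsf{nd}$, and $\mathsf{cf}$ otherwise. The default mode is $\mathsf{cost}$.

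**Definition 1.** An *$m$-run* of a term $s$ is a finite tree $\rho$ of terms with root $s$, in which the children of each inner node are the outcomes of one chosen $m$-step. Leaves may be arbitrary terms.

The probability $\pi_\ell$ of a leaf $\ell$ is the product of the probabilities along its branch. We write $\mathrm{cost}(\rho)$ for the expected total cost of a branch. The *outcome* $\mathrm{out}(\rho)$ assigns to each value the total probability of the leaves labelled with it. Finally,

$$\rho[\psi]:=\mathrm{cost}(\rho)+\mathbb E_{\mathrm{out}(\rho)}\psi .$$

If the root takes a step of cost $c$ to subruns $\rho_i$ with probabilities $p_i$, then

$$\mathrm{cost}(\rho)=c+\sum_ip_i\,\mathrm{cost}(\rho_i),\qquad \mathrm{out}(\rho)=\sum_ip_i\,\mathrm{out}(\rho_i).\tag{1}$$

Two further facts are immediate from the definition of the modes.

- **(E)** Erasing the costs of an $m$-run gives an $\bar m$-run with the same outcome.
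- **(B)** A branch of an $m$-run that ends in a value $w$ is, taken by itself, an $\mathsf{nd}$-run with cost $0$ and outcome $\{w^1\}$.

**Lemma 1 (Cutting and Grafting).** *In each mode, the runs $\rho$ of $\mathsf{let}\ x=s\ \mathsf{in}\ e$ are exactly the trees built as follows. Take a run $\rho_0$ of $s$, a set $L$ of its leaves labelled with values $w_\ell$, and a run $\rho_\ell$ of $e[x\mapsto w_\ell]$ for each $\ell\in L$. Enclose the labels of $\rho_0$ in $\mathsf{let}\ x=\square\ \mathsf{in}\ e$, and attach $\rho_\ell$ below $\ell$ by the substitution step. Moreover,*

$$\mathrm{cost}(\rho)=\mathrm{cost}(\rho_0)+\sum_{\ell\in L}\pi_\ell\,\mathrm{cost}(\rho_\ell),\qquad \mathrm{out}(\rho)=\sum_{\ell\in L}\pi_\ell\,\mathrm{out}(\rho_\ell).\tag{2}$$

**Definition 2.** The translation $e\mapsto e^\dagger$ commutes with all constructs except ticks, where

$$(\checkmark^Ke)^\dagger:=\mathsf{let}\ z=e^\dagger\ \mathsf{in}\ \checkmark^Kz\qquad(z\text{ fresh}).$$

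The program $\mathsf P^\dagger$ has the definitions $f\,\vec y=e_f^\dagger$.

**Lemma 2 (Approximation).**

*(i) If $s\overset{c}{\Rightarrow}_\infty\mu$, there are runs $\rho_n$ of $s$ with $\mathrm{cost}(\rho_n)\to c$ and $\mathrm{out}(\rho_n)\to\mu$.*

*(ii) If $\sigma\vdash e\Downarrow(c,\mu)$ in $\mathsf P$, there is a run $\rho$ of $e^\dagger\sigma$ in $\mathsf P^\dagger$ with $\mathrm{cost}(\rho)\ge c$ and $\mathrm{out}(\rho)\ge\mu$.*

## 5 Type-and-Effect System for Expected Cost Analysis

### 5.1 Resource Functions

Logarithms are to base $2$, with $\log0:=0$. The size $|t|\ge1$ of a tree counts its leaves, and its rank is given by

$$\mathrm{rk}(\mathsf{leaf})=1,\qquad \mathrm{rk}(\mathsf{node}\ t\,v\,u)=\mathrm{rk}(t)+\log|t|+\log|u|+\mathrm{rk}(u).$$

For $\vec a\in\mathbb N^n$ put $\Sigma\vec a=\sum_ia_i$ and $\vec a|\vec t|=\sum_ia_i|t_i|$. An *annotation* $Q$ is a finitely supported family of non-negative rationals $q_1,\dots,q_n$ and $q_{(\vec a,c)}$, where $c\in\mathbb Z$ and $\Sigma\vec a+c\ge0$. Its *potential* is

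$$\Phi_Q(\vec t)=\sum_iq_i\,\mathrm{rk}(t_i)+\sum_{\vec a,c}q_{(\vec a,c)}\log(\vec a|\vec t|+c).$$

Every summand is non-negative. We write $\Phi_Q(\sigma)$ for the potential of the trees that $\sigma$ assigns to a context, and $\Phi_Q(v)$ for that of a result. As in [8], a pair or a result contains at most one tree, whose rank coefficient is written $q_*$.

The annotation $Q\pm K$ changes the coefficient of $\log2=1$ by $\pm K$. It is defined only if that coefficient stays non-negative. Sums and multiples of annotations are taken coefficientwise.

### 5.2 Typing Rules

Judgements have the form $\Gamma|Q\vdash^me:\alpha|Q'$. The rules for ticks and coins are

$$\frac{\Gamma|Q\vdash e:\alpha|Q'}{\Gamma|Q+K\vdash\checkmark^Ke:\alpha|Q'}\ \text{(tick:now)}\qquad\quad \frac{\Gamma|Q\vdash e:\alpha|Q'}{\Gamma|Q\vdash\checkmark^Ke:\alpha|Q'-K}\ \text{(tick:defer)}$$

$$\frac{\Gamma|Q_1\vdash e_1:\alpha|Q'\qquad\Gamma|Q_2\vdash e_2:\alpha|Q'}{\Gamma|\,pQ_1+(1-p)Q_2\vdash\mathsf{if}\ \mathsf{coin}\ p\ \mathsf{then}\ e_1\ \mathsf{else}\ e_2:\alpha|Q'}\ \text{(ite:coin)}$$

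The remaining rules are listed in Appendix A. Modes act on rules as they act on steps: in $\mathsf{cf}$ and $\mathsf{nd}$ ticks have amount $0$, and in $\mathsf{nd}$ coins are typed like $\mathsf{nondet}$. Each function has a set of signatures $Q\to Q'$ for each mode. A program is *well-typed* if every signature is derivable, in its mode, for the body of its function.

The rule (let:tree) can give the body of a `let` summands $\log(\vec b|\vec u|+d|x|+g)$, where $x$ is the bound tree, $\vec u$ are the other trees of the body, $\vec b\ne\vec0$ and $d\ne0$. In [8] the constant $g$ is called $e$, and the printed requirement on it is $\Sigma\vec b+d+g\ge1$. For such summands with non-zero coefficient we also require

$$\Sigma\vec b+g\ge0.\tag{$\ast$}$$

This is automatic if $g\ge0$ or $d=1$.

We now abstract from coefficients. A *triple* $\{\varphi\}\,e\,\{\psi\}$ consists of an expression, a non-negative real function $\varphi$ on environments, and a non-negative real function $\psi$ on values. Triples are derived in a mode $m$ by the rules of Figure 2. A signature $Q\to Q'$ is read as the pair $(\Phi_Q,\Phi_{Q'})$.

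> **(Atom)** Infer $\{\varphi\}\,e\,\{\psi\}$ for an atom $e$, provided that $\varphi(\sigma)\ge\psi([\![e]\!]\sigma)$.
>
> **(Step)** Let $e$ be a conditional, a match or a tick. From $\{\varphi_i\}\,e_i\,\{\psi\}$ for its branches or body, infer $\{\varphi\}\,e\,\{\psi\}$, provided that each $m$-step of $e\sigma$ can be written $e\sigma\xrightarrow{c}\{(e_i\sigma_i)^{p_i}\}_{i\in I}$ with $\varphi(\sigma)\ge c+\sum_{i\in I}p_i\varphi_i(\sigma_i)$.
>
> **(Call)** Infer $\{\varphi_1(\vec x)+K\varphi_2(\vec x)\}\,f\,\vec x\,\{\psi_1+K\psi_2\}$, where $K\ge0$, and $(\varphi_1,\psi_1)$ and $(\varphi_2,\psi_2)$ are signatures of $f$ in modes $m$ and $\bar m$ respectively.
>
> **(Let)** From $\{\varphi_0\}\,e_1\,\{\psi_0\}$, $\{\chi\}\,e_2\,\{\psi\}$, and finitely many $\mathsf{nd}$-premises $\{\varphi_j\}\,e_1\,\{\psi_j\}$ ($j\in J$), infer $\{\varphi\}\,\mathsf{let}\ x=e_1\ \mathsf{in}\ e_2\,\{\psi\}$, provided that there is $D=D(\sigma)\ge0$ with
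> - $\varphi(\sigma)\ge\varphi_0(\sigma)+D$, and
> - $\chi(\sigma[x\mapsto w])\le\psi_0(w)+D$ for every $w$ that satisfies $\psi_j(w)\le\varphi_j(\sigma)$ for all $j\in J$.
>
> **(Adapt)** Let $\theta$ map variables to variables, and let $K\ge0$. From $\{\varphi_0\}\,e_0\,\{\psi_0\}$ infer $\{\varphi\}\,e_0\theta\,\{\psi\}$, provided that $\varphi(\sigma)\ge\varphi_0(\sigma\circ\theta)+K$ and $\psi\le\psi_0+K$.

*Figure 2: The five forms of rules. Side conditions range over all $\sigma$. Premises are in mode $m$ unless stated otherwise.*

**Lemma 3.** *Suppose $\Gamma|Q\vdash^me:\alpha|Q'$.*

*(i) If ticks are typed by (tick:now), then $\{\Phi_Q\}\,e\,\{\Phi_{Q'}\}$ is derivable in mode $m$.*

*(ii) If ticks are typed by (tick:defer), then $\{\Phi_Q\}\,e^\dagger\,\{\Phi_{Q'}\}$ is derivable in mode $m$.*

### 5.3 Soundness Theorems

Both theorems are consequences of the following finite statement.

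**Lemma 4 (Soundness for Runs).** *Assume that every signature is derivable, as a triple in its mode, for the body of its function. If $\{\varphi\}\,e\,\{\psi\}$ is derivable in mode $m$, then $\rho[\psi]\le\varphi(\sigma)$ for every $\sigma$ and every $m$-run $\rho$ of $e\sigma$.*

**Theorem 1 (Soundness for (tick:now)).** *Let ticks be typed by (tick:now), let $\mathsf P$ be well-typed, and let $e\sigma\overset{c}{\Rightarrow}_\infty\mu$. Then*

$$\Gamma|Q\vdash e:\alpha|Q'\quad\text{implies}\quad\Phi_Q(\sigma)\ge c+\mathbb E_\mu\Phi_{Q'},$$

$$\Gamma|Q\vdash^{\mathsf{cf}}e:\alpha|Q'\quad\text{implies}\quad\Phi_Q(\sigma)\ge\mathbb E_\mu\Phi_{Q'}.$$

In particular, if the ticks count all evaluation steps, the expected number of steps is finite. This is the corollary on positive almost sure termination in [8].

**Theorem 2 (Soundness for (tick:defer)).** *Let ticks be typed by (tick:defer), let $\mathsf P$ be well-typed, and let $\sigma\vdash e\Downarrow_\infty(c,\mu)$. Then both implications of Theorem 1 hold.*

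Neither theorem assumes termination or restricts how non-determinism is resolved.

We close the section with the role of $(\ast)$. For $g<0$, the proof in [8] adds $\vec b|\vec u|+g$ to the arguments of several logarithms, using a lemma that requires this quantity to be at least $1$. That argument therefore presupposes $\Sigma\vec b+g\ge1$. Our weaker condition admits exactly the indices for which the rule is sound.

**Proposition 1.** *Let $\vec b\ne\vec0$, $d\ne0$ and $\Sigma\vec b+d+g\ge1$, and suppose that $(\ast)$ fails. If (let:tree) may use the index $(\vec b,d,g)$, then Theorems 1 and 2 are false, already for an expression without calls, choices or ticks.*

## 6 Conclusion

Both soundness theorems of [8] follow from one inequality for finite runs. The two ticking rules differ only in where the tick stands in the program, and the probabilistic content of the `let` rule is a cut through a tree. Lemma 4 holds for arbitrary non-negative potentials. To use another family of potential functions, it therefore suffices to check the side conditions of Figure 2.

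## A Omitted Definitions

### A.1 Type System: Non-Probabilistic Part

We list the remaining rules of [8]. Unless stated otherwise, the conclusion has annotations $Q\to Q'$. Coefficients that a rule does not constrain are zero.

- **(leaf)** The atom $\mathsf{leaf}$ has annotations $Q+q'_*\to Q'$, where $q_{(c)}=\sum_{a+b=c}q'_{(a,b)}$ for $c\ge2$.
- **(node)** The constraints are $q_1=q_2=q_{(1,0,0)}=q_{(0,1,0)}=q'_*$ and $q_{(a,a,c)}=q'_{(a,c)}$.
- **(var), (pair), (cmp)** The result inherits the annotation of the context. For a Boolean result only the constant part counts.
- **(ite), (match:pair)** Each branch is typed with $Q\to Q'$. The same applies to the guard $\mathsf{nondet}$.
- **(match)** Let the matched tree be number $n+1$. The leaf branch is typed with $P+q_{n+1}\to Q'$ and the node branch with $R\to Q'$. Here $p_i=r_i=q_i$ for $i\le n$, and
$$p_{(\vec a,c)}=\sum_{a+b=c}q_{(\vec a,a,b)},\qquad r_{(\vec a,a,a,b)}=q_{(\vec a,a,b)},$$
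$$r_{n+1}=r_{n+2}=r_{(\vec0,1,0,0)}=r_{(\vec0,0,1,0)}=q_{n+1}.$$
- **(app)** In mode $m$, a call has annotations $P+KR\to P'+KR'$, where $K\ge0$, and $P\to P'$ and $R\to R'$ are signatures in modes $m$ and $\bar m$. Thus mode $\mathsf{nd}$ extends to called functions, as the proof in [8] also requires.
- **(w)** From $P\to P'$ infer $Q\to Q'$, if $\Phi_P\le\Phi_Q$ and $\Phi_{Q'}\le\Phi_{P'}$.
- **(shift)** From $Q\to Q'$ infer $Q+K\to Q'+K$, for $K\ge0$.
- **(w:var)** The premise omits a variable, together with the summands of $\Phi_Q$ that involve it.
- **(share)** Two variables of the premise are identified in the conclusion. Their rank coefficients are added, and so are their positions in each index.

**The rules for `let`.** Let $\Gamma$ contain $n$ trees and $\Delta$ contain $k$ trees. Both rules infer $\Gamma,\Delta|Q\vdash\mathsf{let}\ x=e_1\ \mathsf{in}\ e_2:\beta|Q'$ from

$$\Gamma|P\vdash e_1:\alpha|P'\qquad\text{and}\qquad\Delta,x{:}\alpha|R\vdash e_2:\beta|Q',$$

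subject to

$$\begin{aligned}
p_i&=q_i\quad(i\le n), & p_{(\vec a,c)}&=q_{(\vec a,\vec0,c)},\\
r_i&=q_{n+i}\quad(i\le k), & r_{(\vec b,0,c)}&=q_{(\vec0,\vec b,c)}\quad(\vec b\ne\vec0),\\
r_{k+1}&=p'_*, & r_{(\vec0,d,g)}&=p'_{(d,g)}.
\end{aligned}\tag{L1}$$

In **(let:base)**, where $\alpha\ne\mathsf T$, the entries of $R$ that involve $x$ are absent, and there are no further conditions.

In **(let:tree)**, where $\alpha=\mathsf T$, each index $j=(\vec b,d,g)$ with $\vec b\ne\vec0$ and $d\ne0$ has an additional premise $\Gamma|P^j\vdash^{\mathsf{nd}}e_1:\mathsf T|P'^j$. With $g^\pm=\max(\pm g,0)$, the conditions are as follows.

- **(L2)** $P'^j$ has the entry $r_j$ at index $(d,g^+)$, and no other entry.
- **(L3)** $q_{(\vec a,\vec b,c)}=\sum_{d\ne0,\,g}p^{(\vec b,d,g)}_{(\vec a,\,c+g^-)}$ whenever $\vec a\ne\vec0$ and $\vec b\ne\vec0$.
- **(L4)** The entries of $P^j$ sum to at least $r_j$, and each non-zero entry is at least $r_j$.
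- Condition $(\ast)$ holds whenever $r_j\ne0$.

The entries of $P^j$ have indices $(\vec a,c)$ with $\Sigma\vec a+c\ge1$ and $\vec a\ne\vec0$. The first restriction is the index convention attached to the rules in [8]. The second is how we read the convention on unconstrained entries, since (L3) pays only for $\vec a\ne\vec0$. Without it, $\mathsf{let}\ x=\mathsf{leaf}\ \mathsf{in}\ \dots$ would produce the potential $\log(|u|+|x|)$ from the zero annotation.

## B Omitted Proofs

### B.1 Runs

**Proof of Lemma 1.** If $s'$ is not a value, the steps of $\mathsf{let}\ x=s'\ \mathsf{in}\ e$ are exactly the steps of $s'$, performed inside the `let`. If $s'$ is a value, the only step is the substitution. Hence the construction gives a run.

Conversely, given a run, cut each branch at the first node where the term bound by the outer `let` is a value, if there is such a node. The upper part is $\rho_0$, and $L$ consists of the cut nodes that have a child.

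For (2), note that the substitution step is free, and that the leaves of $\rho_0$ outside $L$ become `let`-terms, which are not values. ∎

**Proof of Lemma 2.** (i) Start with the one-node run of $s$. In each round, extend every leaf by the step that its entry takes, if any. After $n$ rounds the weighted leaves are the entries of the multiset, and the cost of the run is the total cost of these rounds.

(ii) We use induction on the big-step derivation.

*Case: cut-off or atom.* For a cut-off take the one-node run. For an atom take the run, of at most one step, to its value.

*Case: call, match or conditional.* The term $e^\dagger\sigma$ has a free step to the translated terms of the premises, with the weights used in the rule. Place this step above their runs and apply (1).

*Case: `let`.* Let $\rho_0$ and $\rho_w$ be the runs for the premises. Graft $\rho_w$ on every leaf of $\rho_0$ labelled $w$, for each $w$ with $\nu(w)>0$. These leaves have total probability at least $\nu(w)$, so (2) gives the claim.

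*Case: tick.* Let $\rho_0$ be the run for the premise $(c,\mu)$. On every leaf labelled with a value $w$, graft the one-step run $\checkmark^Kw\xrightarrow{K}w$. By (2), the outcome is $\mathrm{out}(\rho_0)\ge\mu$, and the cost is $\mathrm{cost}(\rho_0)+K|\mathrm{out}(\rho_0)|\ge c+K|\mu|$. ∎

### B.2 Typing Rules

We need one fact about logarithms, a form of an inequality from [7].

**Lemma 5.** *Let $A_1,\dots,A_n,B\ge1$ with $n\ge1$, let $p_i\ge r>0$, and let $h\ge0$. If $\sum_ip_i\log A_i\ge r\log B$, then $\sum_ip_i\log(A_i+h)\ge r\log(B+h)$.*

**Proof.** Put $F(y)=\prod_i(A_i+y)^{p_i/r}$. For $y\ge0$, each factor has value and derivative at least $1$, so $F'\ge1$. Hence $F(h)\ge F(0)+h\ge B+h$. ∎

**Proof of Lemma 3.** (i) We check that each typing rule is an instance of a rule in Figure 2. The constraints of (leaf), (node) and (match) say that one potential arises from the other by substituting a constructor and expanding the definitions of size and rank. Together with the linearity of $Q\mapsto\Phi_Q$, this settles all rules except those for `let`:

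- (leaf), (node), (var), (pair) and (cmp) are instances of (Atom).
- (ite), its $\mathsf{nondet}$ variant, (match) and (match:pair) are instances of (Step). Their steps are free and preserve the potential, when $\sigma_i$ extends $\sigma$ by the pattern variables.
- (ite:coin) and (tick:now) are instances of (Step), with $\varphi=p\varphi_1+(1-p)\varphi_2$ and $\varphi=K+\varphi_1$ respectively.
- (app) is (Call).
- (w), (shift), (w:var) and (share) are instances of (Adapt). For (w:var), the omitted summands are non-negative. For (share), $\theta$ identifies the two variables, and $\varphi(\sigma)=\varphi_0(\sigma\circ\theta)$.

For the `let` rules, let $J$ be the finite set of indices $j=(\vec b,d,g)$ with $\vec b\ne\vec0$, $d\ne0$ and $r_j>0$. For (let:base) it is empty. Fix $\sigma$, and let $\vec t$ and $\vec u$ be the trees it assigns to $\Gamma$ and $\Delta$. For $j\in J$ put

$$h_j=\vec b|\vec u|-g^-,\qquad M_j=\sum_{\vec a,c}p^j_{(\vec a,c)}\log(\vec a|\vec t|+c+h_j).$$

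By $(\ast)$ we have $h_j\ge\Sigma\vec b-g^-\ge0$. Let $U\ge0$ be the sum of those summands of $\Phi_Q(\sigma)$ that involve $\vec u$ but not $\vec t$. Sorting the summands by (L1) and (L3), and using $g=g^+-g^-$, we obtain

$$\begin{aligned}
\Phi_Q(\sigma)&\ \ge\ \Phi_P(\sigma)+U+\sum_{j\in J}M_j,\\
\Phi_R(\sigma[x\mapsto w])&\ \le\ \Phi_{P'}(w)+U+\sum_{j\in J}r_j\log(d|w|+g^++h_j).
\end{aligned}$$

Take $D=U+\sum_{j\in J}M_j\ge0$. The first line is then the first condition of (Let).

For the second condition, suppose that $\Phi_{P'^j}(w)\le\Phi_{P^j}(\sigma)$ for all $j\in J$. By (L2) this reads

$$r_j\log(d|w|+g^+)\le\sum_{\vec a,c}p^j_{(\vec a,c)}\log(\vec a|\vec t|+c).$$

All arguments of these logarithms are at least $1$. By (L4), there is a non-zero coefficient on the right, and each such coefficient is at least $r_j$. Lemma 5 gives $r_j\log(d|w|+g^++h_j)\le M_j$. Hence $\Phi_R(\sigma[x\mapsto w])\le\Phi_{P'}(w)+D$, as required.

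(ii) The translation commutes with variable substitution and with every construct other than a tick. So the checks above apply unchanged, and only (tick:defer) remains.

Put $\psi=\Phi_{Q'-K}\ge0$. The premise of the rule becomes $\{\Phi_Q\}\,e^\dagger\,\{\psi+K\}$. By (Atom) we have $\{\psi(z)\}\,z\,\{\psi\}$, and then $\{\psi(z)+K\}\,\checkmark^Kz\,\{\psi\}$ by (Step). Now (Let), with $J=\emptyset$ and $D=0$, yields

$$\{\Phi_Q\}\ \mathsf{let}\ z=e^\dagger\ \mathsf{in}\ \checkmark^Kz\ \{\psi\},$$

which is the translated conclusion. ∎

### B.3 Soundness Theorems

**Proof of Lemma 4.** We argue for all modes at once, by lexicographic induction on the height of $\rho$ and the size of the derivation. In the case (Call) the height decreases. In every other use of the hypothesis, the derivation shrinks and the height does not grow.

If $\rho$ consists of a single node that is not a value, then $\rho[\psi]=0\le\varphi(\sigma)$. In the cases (Step) and (Call) we may thus assume that the root takes a step.

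*Case (Atom).* The run has cost $0$ and can reach no value other than $[\![e]\!]\sigma$. Hence $\rho[\psi]\le\psi([\![e]\!]\sigma)\le\varphi(\sigma)$.

*Case (Adapt).* The tree $\rho$ is a run of $(e_0\theta)\sigma=e_0(\sigma\circ\theta)$. As $|\mathrm{out}(\rho)|\le1$,

$$\rho[\psi]\le\rho[\psi_0]+K\le\varphi_0(\sigma\circ\theta)+K\le\varphi(\sigma).$$

*Case (Step).* The subtrees $\rho_i$ below the root are runs of the terms $e_i\sigma_i$. By (1),

$$\rho[\psi]=c+\sum_ip_i\,\rho_i[\psi]\le c+\sum_ip_i\,\varphi_i(\sigma_i)\le\varphi(\sigma).$$

*Case (Call).* The root takes a free step to a run $\rho'$ of the body of $f$, of smaller height. We apply the hypothesis to $\rho'$ with the first signature. By (E), we may also apply it to $\rho'$ without its costs, with the second signature. This gives

$$\rho[\psi_1+K\psi_2]=\rho'[\psi_1]+K\,\mathbb E_{\mathrm{out}(\rho')}\psi_2\le\varphi_1(\vec x\sigma)+K\varphi_2(\vec x\sigma).$$

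*Case (Let).* Cut $\rho$ into $\rho_0$ and $(\rho_\ell)_{\ell\in L}$ by Lemma 1. By (B), the branch of $\rho_0$ leading to $\ell\in L$ is an $\mathsf{nd}$-run of $e_1\sigma$ with outcome $\{w_\ell^1\}$. The hypothesis for the $\mathsf{nd}$-premises therefore gives $\psi_j(w_\ell)\le\varphi_j(\sigma)$ for all $j\in J$. From the hypothesis for $e_2$ and the side condition we get

$$\rho_\ell[\psi]\le\chi(\sigma[x\mapsto w_\ell])\le\psi_0(w_\ell)+D.$$

Using (2), $\psi_0\ge0$, $\sum_{\ell\in L}\pi_\ell\le1$ and the hypothesis for $e_1$, we conclude

$$\rho[\psi]=\mathrm{cost}(\rho_0)+\sum_{\ell\in L}\pi_\ell\,\rho_\ell[\psi]\ \le\ \rho_0[\psi_0]+D\ \le\ \varphi_0(\sigma)+D\ \le\ \varphi(\sigma).\qquad∎$$

**Proof of Theorems 1 and 2.** Apply Lemma 3 to the given typing and to the typings of all function bodies. Then Lemma 4 applies to $e$ in $\mathsf P$ for Theorem 1, and to $e^\dagger$ in $\mathsf P^\dagger$ for Theorem 2.

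In either case Lemma 2 provides pairs $(c_n,\mu_n)\to(c,\mu)$ and runs $\rho_n$ with $\mathrm{cost}(\rho_n)\ge c_n$ and $\mathrm{out}(\rho_n)\ge\mu_n$. So for every finite set $V$ of values,

$$c_n+\sum_{v\in V}\mu_n(v)\,\Phi_{Q'}(v)\ \le\ \rho_n[\Phi_{Q'}]\ \le\ \Phi_Q(\sigma).$$

Let $n\to\infty$ and then take the supremum over $V$. This yields $c+\mathbb E_\mu\Phi_{Q'}\le\Phi_Q(\sigma)$.

For a cost-free typing, erase the costs of $\rho_n$ by (E) and use the same inequality with $0$ in place of $c_n$. ∎

**Proof of Proposition 1.** Put $j=(\vec b,d,g)$ and $h=\Sigma\vec b+g$. Then $1-d\le h\le-1$ and $g<0$. We type

$$\mathsf{let}\ x=\mathsf{node}\ t\ y\ t\ \mathsf{in}\ x,$$

where $\Gamma$ consists of $t$ and $y$, and $\Delta$ consists of trees $\vec u$. Let $P$, $P'$ and the auxiliary annotations for all indices other than $j$ be zero, and choose

$$\begin{aligned}
\Phi_{P^j}&=2d\log(|t|-h), & \Phi_{P'^j}&=\log(d|x|),\\
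\Phi_Q&=2d\log(|t|+\vec b|\vec u|-\Sigma\vec b), & \Phi_R&=\log(\vec b|\vec u|+d|x|+g).
\end{aligned}$$

Conditions (L1)–(L4) and the index conventions hold.

The $\mathsf{nd}$-premise for $j$ follows from (node), (share) and (w), because $2d|t|\le(1+|t|)^{2d}\le(|t|-h)^{2d}$. The premises with zero annotations follow from (node) and (share). The body $x$ has result potential $\Phi_{Q'}=\log|x|$ by (var), (w:var) and (w), because $\vec b|\vec u|+d|x|+g\ge d|x|+1-d\ge|x|$.

Now let $\sigma$ map $t$ and all of $\vec u$ to $\mathsf{leaf}$. Then $\Phi_Q(\sigma)=2d\log1=0$. In both semantics the result is a tree of size $2$, whose potential is $1$. Either theorem would give $0\ge1$. ∎
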